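\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}

\title[Homology of orthogonal groups]{Homology stability for orthogonal groups beyond the Witt index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the first obstruction to homology stability for orthogonal groups over commutative local rings with infinite residue field in which $2$ is a unit. It is an explicit quotient of Milnor $K$-theory modulo $2$, so the known integral stability range cannot be improved in general. With $2$ inverted in the coefficients, we enlarge that range by a factor of $3/2$.
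\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The homology of an orthogonal group is known to be stable in degrees up to about the Witt index. Our purpose is to decide whether this bound is sharp, and to find out what obstructs further stability.

Let $R$ be a commutative local ring with infinite residue field such that $2\in R^*$. A \emph{quadratic space} is a finitely generated free $R$-module with a non-degenerate symmetric bilinear form $\langle\ ,\ \rangle$. Fix a quadratic space $V\neq 0$, let $\HH$ be the hyperbolic plane, and put
$$V_n=V\perp\HH^n,\qquad G_n=O(V_n).$$
For $V=\langle 1\rangle$ and $V=\HH$ these are the split groups $O_{n+1,n}(R)$ and $O_{n+1,n+1}(R)$. Let $S(V)\subset R^*$ be the subgroup generated by the quotients $c/c'$ of units of the form $c=\langle v,v\rangle$, $c'=\langle v',v'\rangle$ with $v,v'\in V$. It contains all squares. Homology has integer coefficients when none are specified, and $K^M_*(R)$ is Milnor $K$-theory. The following is proved as Theorem \ref{thm:obstruction}.

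\begin{theorem}\label{thm:A}
Let $n\geq 1$. Then $H_d(G_n,G_{n-1})=0$ for $d<n$, the map $H_{n-1}(G_{n-1})\to H_{n-1}(G_n)$ is an isomorphism, and the hyperbolic embedding $\GL_n(R)\subset G_n$ induces an isomorphism
$$K^M_n(R)\big/\big(S(V)\cdot K^M_{n-1}(R)\big)\ \cong\ H_n(G_n,G_{n-1}).$$
\end{theorem}

For the split groups we obtain (Corollary \ref{cor:split})
$$H_n(O_{n,n}(R),O_{n-1,n-1}(R))\twoheadrightarrow H_n(O_{n+1,n}(R),O_{n,n-1}(R))\cong K^M_n(R)/2 .$$
The obstruction in Theorem \ref{thm:A} is non-zero for all $n$ if the residue field has an ordering at which $V$ is definite, since the sign homomorphism $K^M_n(R)\to\Z/2$ then factors through it.

Stability for $O_{n,n}$ goes back to Vogtmann \cite{Vog} for fields and to Betley \cite{Bet} for local rings. Mirzaii \cite{Mir} obtained a range of slope one for hyperbolic forms over local rings with infinite residue field. The best known general range is the vanishing of the relative groups for $d<n$. It is due to Essert \cite{Ess} and Sprehn--Wahl \cite{SW} for fields, and to Schlichting--Sood \cite{SchSood} for the pairs $(O_{n,n}(R),O_{n-1,n-1}(R))$. Theorem \ref{thm:A} shows that these ranges are optimal.

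The obstruction is killed by $2$. Away from that prime, stability goes considerably further, as we show in Theorem \ref{thm:range}.

\begin{theorem}\label{thm:B}
For all $n\geq 1$ we have
$$H_d(G_n,G_{n-1};\Z[\tfrac12])=0,\hspace{5ex} d<\tfrac32\, n.$$
\end{theorem}

Thus $H_d(G_{n-1};\Z[\frac12])\to H_d(G_n;\Z[\frac12])$ is surjective for $d<\frac32n$ and bijective for $d<\frac32n-1$. For sums of squares over infinite Pythagorean fields of characteristic not $2$, Sah \cite{Sah} and Cathelineau \cite{Cat} prove stability up to about the rank of the form. Over quadratically closed fields this gives slope two in the Witt index, which is better than Theorem \ref{thm:B}. To our knowledge, no slope greater than one was available for arbitrary infinite fields or for local rings. We do not claim that $3/2$ is optimal. It cannot be replaced by a number greater than $2$; see Remark \ref{rmk:two}.

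Our method is adapted from Schlichting's work on symplectic groups \cite{Sch}, which builds on \cite{SarSch}. There the group acts on a complex of non-degenerate sequences whose orbits are Gram matrices, and these matrices form an acyclic complex. The homology contributed by the unipotent radicals of the stabilisers is a quasi-linear module, in which one may let a scaling parameter tend to zero. For orthogonal groups, the complement of a generic sequence loses Witt index twice as fast as one can afford. We therefore use \emph{pairs} of totally isotropic sequences, whose Gram matrices are rectangular. The idea of doubling connectivity by using two buildings at once is due to Galatius, Kupers and Randal-Williams \cite{GKRW}, who treat general linear groups. Our complex has two symmetries. A scaling lets us take Schlichting's limit in the whole spectral sequence, and the exchange of the two sequences removes, away from $2$, the terms responsible for Theorem \ref{thm:A}.

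\section{Non-degenerate pairs of frames}

We begin by constructing the complex and proving that it is highly connected.

From now on $R$ and $V$ are as above and $n\geq1$. The residue field is $k$, and a bar denotes reduction to $k$. Quadratic spaces over $R$ are diagonalisable and satisfy Witt cancellation, their orthogonal groups are generated by reflections, and the spinor norm is defined \cite{Kli}, \cite{Bae}. Writing $\HH^n=P\oplus P^*$ with $P=R^n$, we regard $\GL_n(R)=\GL(P)$ as a subgroup of $G_n$.

For $a,b\geq0$, let $M_{a,b}$ be the set of $a\times b$ matrices over $R$ all of whose square submatrices are invertible. It has one element if $ab=0$.

\begin{definition}
A \emph{frame} of length $|e|=a\leq n$ is a basis $e=(e_1,\dots,e_a)$ of a totally isotropic direct summand of $V_n$. A pair $(e,f)$ of frames of lengths $a$ and $b$ is \emph{non-degenerate} if its Gram matrix $\Gamma(e,f)=(\langle e_i,f_j\rangle)$ lies in $M_{a,b}$. We write $X_{a,b}$ for the set of such pairs.
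\end{definition}

We shall also need the \emph{linear case}. Here $G_n$ is replaced with $\GL_n(R)$, and $X_{a,b}$ with the subset of those pairs for which $e$ lies in $P$ and $f$ lies in $P^*$.

\begin{lemma}\label{lem:orbits}
Let $0\leq a,b\leq n$ and $r=\max(a,b)$.
\begin{enumerate}
\item The Gram matrix induces a bijection $G_n\backslash X_{a,b}\to M_{a,b}$.
\item The stabiliser of $x=(e,f)\in X_{a,b}$ is a semi-direct product $N\rtimes O(W)$, where $W\cong V_{n-r}$ is orthogonal to $x$ and $N$ is a central extension of an $R$-module $A$ by an $R$-module $B$.
\item The monoid $(R,\cdot,1)$ acts on $N\rtimes O(W)$. An element $t$ acts trivially on $O(W)$, by $t$ on $A$ and by $t^2$ on $B$, and $0$ acts as the projection to $O(W)$.
\item For $t\in R^*$ there is $g_t\in G_n$ with $g_tx=(te,t^{-1}f)$. It normalises the stabiliser and induces on it the action of $t$ if $a\geq b$, and of $t^{-1}$ if $a\leq b$.
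\end{enumerate}
The same holds in the linear case, with $\GL_{n-r}(R)$ in place of $O(W)$.
\end{lemma}

\begin{proof}
By symmetry we may assume $a\geq b$. A base change depending only on $\Gamma(e,f)$ turns $e$ into a frame $e'$ with $\langle e'_i,f_j\rangle=\delta_{ij}$. The vectors $e'_i,f_i$ with $i\leq b$ span a hyperbolic space. In its orthogonal complement, $e'_{b+1},\dots,e'_a$ span a totally isotropic summand $L$. Choose a totally isotropic $L'$ dual to $L$ in that complement. Then
$$V_n=\HH^b\perp(L\oplus L')\perp W,$$
and $W\cong V_{n-a}$ by cancellation. So two pairs with the same Gram matrix lie in the same orbit. Reversing the construction realises every matrix in $M_{a,b}$.

The stabiliser of $x$ is the group of isometries of $(L\oplus L')\perp W$ which fix $L$ pointwise. It is $N\rtimes O(W)$, where $N$ consists of the maps
$$w\mapsto w-u^*w,\qquad y\mapsto y+uy+(z-\tfrac12u^*u)y\qquad(w\in W,\ y\in L').$$
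Here $u$ runs through $A=\Hom(L',W)$, the map $u^*:W\to L$ is its adjoint, and $z$ runs through the module $B$ of alternating maps $L'\to L$. The group law is
$$(u,z)(u',z')=\big(u+u',\ z+z'+\tfrac12(u'^*u-u^*u')\big).$$
Hence $(u,z)\mapsto(tu,t^2z)$ defines the action in (3). For (4), let $g_t$ be multiplication by $t$ on the span of $e$, by $t^{-1}$ on the span of $f$ and $L'$, and by $1$ on $W$.

In the linear case choose $L'\subset P^*$. Then $W=P_0\oplus P_0^*$ for a summand $P_0\subset P$ of rank $n-a$, and the stabiliser is $\Hom(P_0,L)\rtimes\GL(P_0)$.
\end{proof}

Any set of sequences which is closed under taking subsequences spans a chain complex, graded by length, whose differential is the alternating sum of the deletions. The empty sequence has degree $0$. For a set $T$ of frames, let $I^T$ be the set of frames $e$ such that $(e,f)$ is non-degenerate for all $f\in T$. The next proof is a general position argument of the kind used in \cite{Mir} and \cite{SchSood}.

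\begin{lemma}\label{lem:single}
If $T$ is finite, then $H_q(\Z[I^T])=0$ for $q<n$. In the linear case, the same holds for frames in $P$ if $T$ consists of frames in $P^*$, and vice versa.
\end{lemma}

\begin{proof}
Let $e\in I^T$ have length $<n$, and let $v\in e^\perp$ be isotropic. Then $(e,v)\in I^T$ if and only if $\bar v$ is not in the span of $\bar e$ and
\begin{equation}\label{eqn:generic}
\det\Gamma((e',v),f')\in R^*
\end{equation}
for all subsequences $e'\subset e$ and $f'\subset f\in T$ with $|f'|=|e'|+1$. The determinant in (\ref{eqn:generic}) equals $\langle v,g\rangle$, where $g$ is a linear combination of the vectors of $f'$ with unit coefficients, and $g$ is orthogonal to $e'$. In particular $\bar g\neq0$.

In the linear case, $\bar v$ therefore has to avoid finitely many proper subspaces of $\bar P$. As $k$ is infinite, a single $v$ works for all frames in a given cycle of degree $<n$. Appending $v$ shows that the cycle is a boundary.

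We turn to the orthogonal case. The spans of $\bar e$ and $\bar f$ intersect in $0$, because a vector in the intersection is orthogonal to both frames while $\Gamma(\bar e,\bar f)$ has maximal rank. So $\bar g$ defines a non-zero linear form on $\bar e^\perp$. Since $V\neq0$, the isotropic vectors in $\bar e^\perp$ form an irreducible quadric of rank at least $3$, which lies in no hyperplane. It contains a hyperbolic plane in its ambient space, and solving for one coordinate of that plane shows that the reductions of isotropic vectors of $e^\perp$ are Zariski dense in it. Hence a suitable $v$ exists. By induction, every $e\in I^T$ extends to an element of $I^T$ of length $n$.

Now let $c$ be a cycle of degree $q<n$, and let $\Sigma$ be the finite set of all subsequences of the frames in $c$. We claim that there is a totally isotropic summand $U\subset V_n$ of rank $n$ such that for every $e\in\Sigma$
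\begin{itemize}
\item[(i)] the map $U\to R^{|e|}$ given by pairing with $e$ is surjective, and
\item[(ii)] its kernel $U_e$ has a basis $h_e$ with $(e,h_e)\in I^T$.
\end{itemize}
These conditions depend only on $\bar U$, and they are open conditions on the variety of totally isotropic $n$-planes in $\bar V_n$. For (ii), note that the suitable bases form an open subset of the frame bundle of $\bar U_e$, and that a non-empty open subset of a fibre has a $k$-point. For a single $e$ the conditions can be met: extend $e$ to $(e,h)\in I^T$ of length $n$, and let $U$ be spanned by $h$ and by a frame which is dual to $e$ and orthogonal to $h$. The variety is irreducible because $\dim\bar V_n>2n$. Its big cell is an affine space whose $k$-points lift to $R$. The claim follows.

For $e\in\Sigma$ let $K(e)$ be the set of sequences $h$ in $U_e$ with $(e,h)\in I^T$. We show that
\begin{equation}\label{eqn:Ke}
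H_j(\Z[K(e)])=0,\qquad j<n-|e|.
\end{equation}
Let $h\in K(e)$ have length $j<n-|e|$, and consider a vector $g$ as above for the frame $(e,h)$. It lies in the span of some $f'$ and is orthogonal to a subsequence $(e',h')$ of $(e,h)$, where
$$|f'|=|e'|+|h'|+1\leq|e'|+n-|e|.$$
If $\bar g$ vanished on $\bar U_e$, it would be orthogonal to the reduction of $(e',h_e)$. That frame has length at least $|f'|$ and forms a non-degenerate pair with $f'$, so we would get $\bar g=0$. Thus $\bar g$ does not vanish on $\bar U_e$. It follows that $(h,v)\in K(e)$ as soon as $v\in U_e$ has reduction outside finitely many proper subspaces of $\bar U_e$. Appending such a $v$ to a cycle proves (\ref{eqn:Ke}).

If $e'\subset e$ then $K(e)\subset K(e')$. So $\bigoplus_{e\in\Sigma}\Z[K(e)]$ is a double complex, and by (\ref{eqn:Ke}) its total complex has no homology in degrees $<n$. It contains $\Z[\Sigma]$ as the part with $h$ empty, and concatenation maps it to $\Z[I^T]$. Hence $c$ is a boundary in $\Z[I^T]$.
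\end{proof}

Deleting vectors from $e$ and from $f$ gives commuting differentials $d'$ and $d''$ on the groups $\Z[X_{a,b}]$, $0\leq a,b\leq n$. Let $D$ be the total complex, with differential $d'+(-1)^ad''$.

\begin{proposition}\label{prop:connected}
We have $H_q(D)=0$ for $q<2n$, in both the orthogonal and the linear case.
\end{proposition}

\begin{proof}
For a set $S$ of frames of length $n$, let $Y(S)\subset\Z[S]$ be the group of cycles supported on $S$. For a frame $f$, let $S_f$ be the set of frames of length $n$ in $I^{\{f\}}$. By Lemma \ref{lem:single}, the $d'$-homology of $D$ is concentrated in $a=n$, where it is the complex $\bigoplus_fY(S_f)$ graded by $|f|$. We must show that this complex is exact in degrees $<n$.

The group $Y(S_f)$ is the filtered colimit of the $Y(S)$ over the finite subsets $S\subset S_f$. Filtered colimits are exact, so $Y(S_f)$ is resolved by the bar complex whose $p$-th term is
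$$\bigoplus_{S_0\subset\cdots\subset S_p\subset S_f}Y(S_0),\qquad S_p\text{ finite}.$$
These resolutions are compatible with deleting vectors from $f$. In the resulting double complex, the summand belonging to a chain $S_0\subset\cdots\subset S_p$ is $Y(S_0)\otimes\Z[I^{S_p}]$. As $Y(S_0)$ is free, this is exact in degrees $<n$, again by Lemma \ref{lem:single}.
\end{proof}

Deleting rows and columns makes the groups $\Z[M_{a,b}]$, $a,b\geq0$, into a double complex in the same way. Let $C(r)$ be the total complex of the part with $a,b\leq r$, and set
$$Z_r=H_{2r}(C(r))\subset\Z[M_{r,r}].$$
This is a free abelian group, and $Z_0=\Z$.

\begin{lemma}\label{lem:Gram}
We have $H_q(C(r))=0$ for $q\neq2r$.
\end{lemma}

\begin{proof}
For fixed $a$ the complex $\Z[M_{a,*}]$ is exact. Indeed, a column can be appended to a matrix in $M_{a,b}$ provided its reduction avoids finitely many hyperplanes, so one column serves for all matrices in a cycle. Likewise $\Z[M_{*,b}]$ is exact.

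Let $K_a$ be the kernel of $d''$ on $\Z[M_{a,r}]$. The complex $K_*$ has a left resolution by the exact complexes $\Z[M_{*,b}]$, $b>r$, and is therefore exact. The $d''$-homology of $C(r)$ is the part $a\leq r$ of $K_*$, placed in $b=r$. This part has homology only at $a=r$.
\end{proof}

\section{Quasi-linear modules and the spectral sequence}

Filtering $D$ by degree gives a spectral sequence
\begin{equation}\label{eqn:ss}
H_p(G_n,D_q)\ \Rightarrow\ H_{p+q}(G_n,D)
\end{equation}
whose $j$-th differential has bidegree $(j-1,-j)$. By Proposition \ref{prop:connected}, its abutment is zero for $p+q<2n$. In this section we remove the contribution of the groups $N$ from its first page.

Write $\langle t\rangle$ for the element of the monoid ring $\Z[R,\cdot,1]$ given by $t\in R$. For $u=(u_1,\dots,u_m)\in R^m$ and $J\subset\{1,\dots,m\}$ put $u_J=\sum_{j\in J}u_j$ and
$$s(u)=-\sum_{J\neq\emptyset}(-1)^{|J|}\langle u_J\rangle .$$
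The coefficients of $s(u)$ add up to $1$. On a quasi-linear module, $s(u)$ behaves like the limit $\langle0\rangle$ of $\langle t\rangle$ as $t\to0$, even if all $u_J$ are units. This is the mechanism behind the Limit Theorem of \cite{Sch}. We use it in the following form, which is a special case of \cite[Definition 4.3 and Proposition 5.3]{Sch}.

\begin{proposition}[Schlichting]\label{prop:ql}
Let $N$ be a central extension of an $R$-module $A$ by an $R$-module $B$. Suppose $(R,\cdot,1)$ acts on a semi-direct product $N\rtimes K$, trivially on $K$, by $t$ on $A$ and by $t^2$ on $B$, with $0$ acting as the projection to $K$. Then for every $p$ there is an $m_0$ such that
$$s(u)^{-1}H_p(N\rtimes K,K)=0$$
for all $u\in R^m$ with $m\geq m_0$.
\end{proposition}

The complex $D$ carries chain automorphisms
$$\langle t\rangle(e,f)=(te,t^{-1}f)\quad(t\in R^*),\qquad\qquad\iota(e,f)=(-1)^{|e||f|}(f,e).$$
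They commute with $G_n$ and satisfy $\iota^2=1$ and $\iota\langle t\rangle=\langle t^{-1}\rangle\iota$. The maps $\langle t\rangle$ preserve Gram matrices, and they are also defined in the linear case.

Choose $m$ so large that Proposition \ref{prop:ql} applies for all $p\leq2n$ to the finitely many types of stabilisers in Lemma \ref{lem:orbits}, including the linear ones. Since $k$ is infinite, there is $u\in R^m$ such that $u_J$ is a unit for all $J\neq\emptyset$. Then $s(u)\in\Z[R^*]$. Let $s(u)'$ be its image under $\langle t\rangle\mapsto\langle t^{-1}\rangle$, and put
$$s=s(u)\,s(u)'.$$
This element commutes with $\iota$.

We denote by $E$ the spectral sequence obtained from (\ref{eqn:ss}) by inverting $s$. It still converges to zero in total degrees $<2n$, and $\iota$ acts on it. We write $E^{\mathrm{lin}}$ for its analogue in the linear case. Inclusion gives a map $E^{\mathrm{lin}}\to E$. Finally, $\eps$ denotes the stabilisation map in homology.

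\begin{lemma}\label{lem:E1}
For $p\leq2n$ we have
$$E^1_{p,q}\cong\bigoplus_{\substack{a+b=q\\ a,b\leq n}}\Z[M_{a,b}]\otimes H_p(G_{n-\max(a,b)}).$$
The differential $d^1$ is that of $C(n)$ on the first factor. On the second factor it is $\eps$ if the face lowers $\max(a,b)$, and the identity otherwise. The involution $\iota$ acts on the first factor only, by $(-1)^{ab}$ times transposition.

The analogous description holds for $E^{\mathrm{lin}}$, and $E^{\mathrm{lin}}\to E$ is induced by the inclusions $\GL_j(R)\subset G_j$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:orbits} and Shapiro's lemma, $H_p(G_n,\Z[X_{a,b}])$ is a direct sum, indexed by $M_{a,b}$, of groups
$$H_p(N\rtimes O(W))=H_p(O(W))\oplus H_p(N\rtimes O(W),O(W)).$$
The operator $\langle t\rangle$ acts on each of them through conjugation by $g_t^{-1}$. On the first summand this action is trivial, so $s$ is the identity. On the second summand, one of the two factors of $s$ acts as the element $s(u)$ of Proposition \ref{prop:ql}. So that summand disappears when $s$ is inverted.

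Let $x\in X_{a,b}$ and let $W_x$ be the quotient of $x^\perp$ by its radical, a quadratic space isometric to $V_{n-\max(a,b)}$. We have just shown that the projection from the stabiliser of $x$ to $O(W_x)$ becomes an isomorphism on $H_p$ after inverting $s$. The identification of $H_p(O(W_x))$ with $H_p(G_{n-\max(a,b)})$ does not depend on the choice of an isometry, because inner automorphisms act trivially on homology. This gives the asserted form of $E^1$, and also the action of $\iota$, as $W_x$ does not change when the two frames are exchanged.

If $x'$ is a face of $x$, the space $W$ chosen for $x$ embeds isometrically into $W_{x'}$, and the face map is induced by this embedding. It is an isomorphism if $\max(a,b)$ is unchanged. Otherwise its orthogonal complement is a hyperbolic plane by cancellation, and the face map is $\eps$. This proves the formula for $d^1$. In the linear case one argues in the same way with $P_0$ in place of $W$. The last assertion holds because the inclusion restricts to the hyperbolic embedding on $\GL(P_0)$.
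\end{proof}

\section{The second page}

For $j\geq0$ set
$$Q_p(j)=\coker\big(H_p(G_{j-1})\xrightarrow{\eps}H_p(G_j)\big),\qquad K_p(j)=\ker\big(H_p(G_{j-1})\xrightarrow{\eps}H_p(G_j)\big),$$
with the convention $H_*(G_{-1})=0$. For $j\geq1$ there are exact sequences
\begin{equation}\label{eqn:QK}
0\to Q_d(j)\to H_d(G_j,G_{j-1})\to K_{d-1}(j)\to0 .
\end{equation}

\begin{proposition}\label{prop:E2}
For $p\leq2n$ and $0\leq r\leq n$ there are isomorphisms
$$E^2_{p,2r}\cong Z_r\otimes Q_p(n-r),\qquad E^2_{p,2r+1}\cong Z_r\otimes K_p(n-r).$$
The involution $\iota$ acts on the factor $Z_r$ only. It is the identity for $r=0$ and multiplication by $-1$ for $r=1$.

The corresponding isomorphisms hold for $E^{\mathrm{lin}}$, with the same groups $Z_r$, and they are compatible with $E^{\mathrm{lin}}\to E$.
\end{proposition}

\begin{proof}
Fix $p$, put $A_r=H_p(G_{n-r})$, and filter the complex $E^1_{p,*}$ by $r=\max(a,b)$. By Lemma \ref{lem:E1}, the graded pieces are $(C(r)/C(r-1))\otimes A_r$, where $C(-1)=0$.

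The complex $C(r)/C(r-1)$ consists of free abelian groups. By Lemma \ref{lem:Gram}, its homology is $Z_r$ in degree $2r$ and $Z_{r-1}$ in degree $2r-1$, where $Z_{-1}=0$. These groups are free as well. So the $r$-th graded piece has homology $Z_r\otimes A_r$ and $Z_{r-1}\otimes A_r$ in those two degrees.

For degree reasons, the only differentials in the spectral sequence of this filtration are maps
$$Z_r\otimes A_{r+1}\to Z_r\otimes A_r.$$
The element $\zeta\otimes y$ of the source is represented by $c\otimes y$, where $c\in C(r+1)$ satisfies $dc=\zeta$. Its boundary is $\zeta\otimes\eps(y)$. So the map is $1\otimes\eps$, and we obtain the stated isomorphisms. Their construction is natural for $\iota$ and for $E^{\mathrm{lin}}\to E$.

Finally, $\iota$ is the identity on $\Z[M_{0,0}]$. It is $-1$ on $\Z[M_{1,1}]$, since transposition fixes a $1\times1$ matrix.
\end{proof}

\section{Homology stability}

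We can now prove the two theorems of the Introduction. In both proofs we use that the terms $E^2_{p,0}=Q_p(n)$ and $E^2_{p,1}=K_p(n)$ support no further differentials. In total degree $<2n$ they must therefore be killed by differentials coming from terms with $q\geq2$.

\begin{theorem}\label{thm:range}
Let $R$ be a commutative local ring with infinite residue field and $2\in R^*$, and let $V\neq0$ be a quadratic space over $R$. Then $H_d(G_n,G_{n-1};\Z[\frac12])=0$ for $n\geq1$ and $d<\frac32n$.
\end{theorem}

\begin{proof}
Tensor all groups with $\Z[\frac12]$, and let $E^+$ be the direct summand of $E$ on which $\iota$ is the identity. By Proposition \ref{prop:E2}, its second page contains all of $E^2_{p,0}$ and $E^2_{p,1}$, and it is zero for $q=2,3$.

We argue by induction on $n$. In view of (\ref{eqn:QK}), we may assume for $0\leq j<n$ that $Q_d(j)$ and $K_{d-1}(j)$ vanish when $d<\frac32j$. For $j=0$ this is no condition. A non-zero term of the second page of $E^+$ with $q=2r$ or $q=2r+1$, where $r\geq1$, then has $r\geq2$. If its total degree is at most $2n$, that degree is at least
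$$2r+\tfrac32(n-r)\ \geq\ \tfrac32n+1 .$$
So no differential reaches $Q_d(n)$ or $K_{d-1}(n)$ when $d<\frac32n$. As $d<2n$, both groups vanish, and we conclude by (\ref{eqn:QK}).
\end{proof}

For the next proof we recall the theorem of Nesterenko and Suslin \cite[Theorem 3.25]{NS}. It says that the cokernel of $H_n(\GL_{n-1}(R))\to H_n(\GL_n(R))$ is isomorphic to $K^M_n(R)$. Up to sign, the symbol $\{a_1,\dots,a_n\}$ corresponds to the block sum product of the classes $a_i\in R^*=H_1(\GL_1(R))$.

\begin{theorem}\label{thm:obstruction}
Let $R$ be a commutative local ring with infinite residue field and $2\in R^*$, let $V\neq0$ be a quadratic space over $R$, and let $n\geq1$. Then $H_p(G_{n-1})\to H_p(G_n)$ is an isomorphism for $p<n$, and the map
$$\phi_n:K^M_n(R)\to Q_n(n)=H_n(G_n,G_{n-1})$$
induced by $\GL_n(R)\subset G_n$ is surjective with kernel $S(V)\cdot K^M_{n-1}(R)$.
\end{theorem}

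\begin{proof}
We first show by induction on $n$ that $Q_p(n)=K_p(n)=0$ for $p<n$. Assume this for all smaller indices. For $r\geq1$, the terms $E^2_{p,2r}$ then vanish in total degree $<n+r$, and the terms $E^2_{p,2r+1}$ vanish in total degree $<n+r+1$.

Let $p<n$. A differential into $E^2_{p,0}$ starts in total degree $\leq n$ and has $q\geq2$. A differential into $E^2_{p,1}$ starts in total degree $\leq n+1$ and has $q\geq3$. All these sources are zero. The targets have total degree $\leq n<2n$, so they are zero too. This completes the induction.

Write $N_j=Q_j(j)$, so that $N_0=\Z$. By (\ref{eqn:QK}) we have $N_n=H_n(G_n,G_{n-1})$. Among the terms with $q\geq2$, the only one of total degree $n+1$ which can be non-zero is $E^2_{n-1,2}=Z_1\otimes N_{n-1}$. Hence
$$d^2:Z_1\otimes N_{n-1}\to N_n$$
is surjective for $n\geq1$. If $n\geq2$ then $n+1<2n$, so $E^2_{n-1,2}$ does not survive either. The only term which can hit it is $E^2_{n-2,4}=Z_2\otimes N_{n-2}$.

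All of this applies equally to $E^{\mathrm{lin}}$. For $n\geq2$ we thus obtain a commutative diagram with exact rows
\begin{equation}\label{eqn:diagram}
\begin{array}{ccccccc}
Z_2\otimes K^M_{n-2}(R)&\longrightarrow&Z_1\otimes K^M_{n-1}(R)&\stackrel{\delta_n}{\longrightarrow}&K^M_n(R)&\longrightarrow&0\\[1ex]
\downarrow{\scriptstyle1\otimes\phi_{n-2}}&&\downarrow{\scriptstyle1\otimes\phi_{n-1}}&&\downarrow{\scriptstyle\phi_n}\\[1ex]
Z_2\otimes N_{n-2}&\longrightarrow&Z_1\otimes N_{n-1}&\longrightarrow&N_n&\longrightarrow&0,
\end{array}
\end{equation}
where $\phi_0$ is the identity of $\Z$. For $n=1$ we still have the right hand square, with surjective horizontal maps. By induction, every $\phi_n$ is surjective. Let $J_n$ be its kernel. A diagram chase in (\ref{eqn:diagram}) gives
$$J_n=\delta_n(Z_1\otimes J_{n-1}),\qquad n\geq2.$$

To determine $\delta_n$, consider the linear complex for $\GL_1(R)$ as a complex of $\GL_1(R)\times\GL_{n-1}(R)$-modules on which the second factor acts trivially. Block sum maps it into the linear complex for $\GL_n(R)$. The differentials of the associated spectral sequence commute up to sign with the cross product by a class in $H_{n-1}(\GL_{n-1}(R))$. It follows that
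$$\delta_n(\zeta\otimes y)=\pm\,\delta_1(\zeta)\cdot y.$$
Since $\delta_1:Z_1\to R^*$ is surjective, we get $J_n=K^M_1(R)\cdot J_{n-1}$. By graded commutativity, $J_n=J_1\cdot K^M_{n-1}(R)$.

It remains to prove $J_1=S(V)$. The group $N_1$ is the cokernel of the map of abelianisations $G_0^{ab}\to G_1^{ab}$. For $c\in R^*$ let $\rho_c\in N_1$ be the class of the reflection in a vector $v\in V_1$ with $\langle v,v\rangle=c$. Such a vector exists in $\HH$, and any two are conjugate by cancellation. We have $2\rho_c=0$, and $\rho_c=0$ if $V$ represents $c$.

Let $v,w$ be a hyperbolic basis of $\HH$. The isometry $\operatorname{diag}(b,b^{-1})$ is a product of the reflections in $v+w$ and $v+bw$. Hence $\phi_1(b)=\rho_2+\rho_{2b}$. Consequently
$$\phi_1(c/c')=\phi_1(c/2)-\phi_1(c'/2)=\rho_c+\rho_{c'},$$
which shows $S(V)\subset J_1$.

Conversely, fix a unit $c_0$ represented by $V$. For $g\in G_1$ write $\det g=(-1)^{\nu(g)}$, and let $\theta(g)\in R^*/R^{*2}$ be the spinor norm, normalised so that the reflection in $v$ has spinor norm $\langle v,v\rangle$. The homomorphism
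$$G_1\to R^*/S(V),\qquad g\mapsto\theta(g)\,c_0^{\nu(g)}$$
kills the reflections in $G_0$, and hence all of $G_0$. It sends $\operatorname{diag}(b,b^{-1})$ to $b$. Thus $J_1\subset S(V)$.
\end{proof}

\begin{corollary}\label{cor:split}
For $n\geq1$, inclusion of groups induces a surjection
$$H_n(O_{n,n}(R),O_{n-1,n-1}(R))\twoheadrightarrow H_n(O_{n+1,n}(R),O_{n,n-1}(R))\cong K^M_n(R)/2 .$$
\end{corollary}

\begin{proof}
For $V=\langle1\rangle$ we have $S(V)=R^{*2}$, so the isomorphism is a case of Theorem \ref{thm:obstruction}. The surjection $\phi_n$ factors through the left hand group because $\GL_n(R)\subset O_{n,n}(R)$.
\end{proof}

\begin{remark}\label{rmk:two}
Let $R=\mathbb R$ and $V=\langle1\rangle$, let $n$ be even, and let $\ell$ be an odd prime. With its usual topology, $G_n$ has classifying space $BO(n+1)\times BO(n)$. The top Pontryagin class of the second factor is non-zero modulo $\ell$, has degree $2n$, and restricts to zero on $BO(n)\times BO(n-1)$. By \cite{Mil}, the $\mathbb F_\ell$-homology of the discrete group $G_n$ surjects onto that of this classifying space. Therefore
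$$H_{2n}(G_{n-1};\mathbb F_\ell)\to H_{2n}(G_n;\mathbb F_\ell)$$
is not surjective, and the slope in Theorem \ref{thm:range} cannot exceed $2$. We do not know whether slope $2$ holds for all $R$. In our proof the limitation to $3/2$ comes from the terms involving $Z_2$.
\end{remark}

\end{document}
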